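\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}

\title{Partial Fractions and Tutte Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Berget proved that the products of the subsequences of a sequence of
linear forms span a doubly graded space whose Hilbert series is the
Tutte polynomial $T(1+x,y)$. We give a short, self-contained proof,
valid over every field. We take Hilbert series in a partial fraction
decomposition of the polynomial ring and compare the result with the
binomial theorem. Neither deletion-contraction nor basis activities
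are used.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Theorem}

Fix a field $K$, an $\ell$-dimensional $K$-vector space $V$, and linear
forms $\Delta=(\alpha_1,\dots,\alpha_n)$ that span $V^*$. Zero forms
and proportional forms are permitted. Put $E=\{1,\dots,n\}$ and
$R=\Sym(V^*)$. For $A\subseteq E$ write
\[
\alpha_A=\prod_{i\in A}\alpha_i,\qquad
U_A=\operatorname{span}\{\alpha_i:i\in A\},\qquad r(A)=\dim U_A .
\]
The Tutte polynomial of the matroid of $\Delta$ is, by definition
\cite{crapo},
\[
T(\Delta;x,y)=\sum_{A\subseteq E}(x-1)^{\ell-r(A)}(y-1)^{|A|-r(A)}.
\]

The products $\alpha_A$ span a subspace $P$ of $R$. Inside it, let
$P_{j,k}$ be the span of the $\alpha_{E-A}$ with $r(A)=j$ and $|A|=k$.
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Berget {\cite[Theorem~1.1]{berget}}]\label{thm:main}
We have $P=\bigoplus_{j,k}P_{j,k}$ and
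\[
T(\Delta;x,y)=\sum_{0\le j\le k\le n}(x-1)^{\ell-j}\,y^{k-j}\dim P_{j,k}.
\]
\end{theorem}

The directness of the sum is due to Orlik and Terao \cite{orlik-terao}.
One-variable specializations of the formula occur in the work of Orlik
and Terao, Postnikov, Shapiro and Shapiro \cite{pss}, Wagner
\cite{wagner}, Ardila and Postnikov \cite{ardila,ardila-postnikov}, and
Holtz and Ron \cite{holtz-ron}, among others.

Berget gives two proofs, and both take the Orlik--Terao decomposition as
input. The first establishes a deletion-contraction exact sequence by
straightening products onto a basis defined by external activity, and
then refines that sequence flat by flat, in three cases. The second
quotes the activity formula for the dimensions from \cite{ardila} and
applies Crapo's partition of the subsets of $E$ into intervals. More
recent approaches to the one-variable formulas, aimed at further
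results, use cohomology vanishing on wonderful varieties (Crowley and
Larson \cite{crowley-larson}) or a Koszul complex over a
Stanley--Reisner ring (Moci \cite{moci}).

The proof below needs no ordering of $E$, no basis of $P$, no exact
sequence and no theorem about matroids. Its one algebraic step,
Proposition~\ref{prop:pf}, contains the Orlik--Terao decomposition, and
its proof is only a few lines longer than the proof of that
decomposition. Everything that follows this point in Berget's proofs is
replaced by the binomial theorem.

The ingredients of this step have a history. Directness is proved by the
order of vanishing argument of Orlik and Terao
\cite[Lemma~3.2]{orlik-terao}; see also \cite[Proposition~2.1]{terao}.
The closest precedent is the work of Horiuchi and Terao
\cite[Section~3]{horiuchi-terao}, who ran that argument with polynomial
coefficients. In characteristic zero they decomposed an associated graded
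space of $R[1/\alpha_E]$ into tensor products indexed by flats, and they
computed its Hilbert series from the previously known series of the
summands. Related decompositions appear in
\cite{brion-vergne,dp,dpv}. Our observation is that the decomposition
persists when the denominators are required to divide $\alpha_E$, and
that the computation can then be run backwards: the Hilbert series of
the whole space is obvious, and it determines those of the summands.

Section~\ref{sec:ex} states the decomposition and illustrates it, and
Section~\ref{sec:cor} records two consequences. The complete proof is in
Section~\ref{sec:proof}, which does not depend on
Section~\ref{sec:cor}.

\section{A Decomposition and an Example}\label{sec:ex}

The \emph{closure} of $A\subseteq E$ is
$\overline A=\{i\in E:\alpha_i\in U_A\}$, and a \emph{flat} is a set
equal to its closure. The letters $F,X,Y$ always denote flats. Note that
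$U_{\overline A}=U_A$, so $\overline A$ is a flat, and that
$A\subseteq F$ if and only if $\overline A\subseteq F$. A flat $X$
contains every $i$ with $\alpha_i=0$, so $\alpha_{E-X}\ne0$.

For each flat $X$ choose any complement $W_X$ of $U_X$ in $V^*$, and for
$r(X)\le k\le |X|$ put
\[
R_X=\Sym(W_X)\subseteq R,\qquad
P_{X,k}=\operatorname{span}\{\alpha_{E-A}:\overline A=X,\ |A|=k\}.
\]
Thus $R_X$ is a polynomial ring in $\ell-r(X)$ variables, and $P_{X,k}$
is homogeneous of degree $n-k$. The product of two subspaces of $R$
means the span of the products of their elements.

\begin{proposition}\label{prop:pf}
Multiplication $P_{X,k}\otimes_K R_X\to P_{X,k}R_X$ is an isomorphism,
and for every flat $F$,
\begin{equation}\label{eq:pf}
\alpha_{E-F}\,R=\bigoplus_{X\subseteq F}\ \bigoplus_k P_{X,k}R_X .
\end{equation}
\end{proposition}

When $F=E$ the left side is $R$. If no $\alpha_i$ is zero, dividing by
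$\alpha_E$ turns \eqref{eq:pf} into a partial fraction decomposition:
every $f/\alpha_E$ with $f\in R$ is a sum of fractions $g/\alpha_A$ with
$g\in R_{\overline A}$.

\begin{example}
Take $R=K[a,b]$ and $\Delta=(a,b,a+b)$. The flats are $\emptyset$, the
three singletons and $E$. For one choice of complements,
\eqref{eq:pf} with $F=E$ reads
\begin{align*}
K[a,b]={}&ab(a+b)K[a,b]\\
&\oplus b(a+b)K[b]\oplus a(a+b)K[a]\oplus abK[a]\\
&\oplus\operatorname{span}\{a,b\}\oplus K .
\end{align*}
The three rows contribute $(x-1)^2$, $3(x-1)$ and $2+y$ to the sum in
Theorem~\ref{thm:main}, for a total of $x^2+x+y$.

Now let $\Delta$ consist of the seven nonzero linear forms on
$\mathbb F_2^3$. The only summands of $R$ that meet degree $4$ are
$P_{E,3}$ and the spaces $\alpha_{E-X}R_X$ for the seven flats $X$ of
rank two. Each of the latter has dimension one in that degree. Since
$\dim\Sym^4(V^*)=15$, we get $\dim P_{E,3}=15-7=8$, a value found by
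computer in \cite[Section~2]{berget}.
\end{example}

\section{Hilbert Series and Symmetric Powers}\label{sec:cor}

For a graded subspace $Q=\bigoplus_d Q_d$ of $R$, write
$\Hilb(Q,t)=\sum_d(\dim Q_d)\,t^d$.

\begin{corollary}[Wagner \cite{wagner}; Ardila--Postnikov
\cite{ardila,ardila-postnikov}]
The spaces $P$ and $\bigoplus_k P_{\ell,k}$ have Hilbert series
$t^{n-\ell}T(\Delta;1+t,1/t)$ and $t^{n-\ell}T(\Delta;1,1/t)$,
respectively.
\end{corollary}

\begin{proof}
Substitute in Theorem~\ref{thm:main}, using that $P_{j,k}$ has degree
$n-k$.
\end{proof}

Proposition~\ref{prop:pf} also exhibits a complement of $P$ in $R$. This
gives a quick proof of a second theorem of Berget.

\begin{corollary}[Berget {\cite[Theorem~5.1]{berget}}]
The space $P$ contains $\Sym^d(V^*)$ exactly when $d\le|E-X|$ for every
flat $X\neq E$.
\end{corollary}

\begin{proof}
Let $R_X^+$ be the part of $R_X$ of positive degree. By \eqref{eq:pf},
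$\bigoplus_{X,k}P_{X,k}R_X^+$ is a graded complement of $P$ in $R$. The
flat $E$ contributes nothing to it. For $X\ne E$, the space $R_X^+$ is
nonzero in every positive degree, and the least degree in
$\bigoplus_kP_{X,k}$ is that of $\alpha_{E-X}$. Hence $X$ contributes
precisely in the degrees greater than $|E-X|$.
\end{proof}

\section{Partial Fraction Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:pf}]
Since $V^*=U_X\oplus W_X$, multiplication gives an identification
\begin{equation}\label{eq:split}
R=\bigoplus_{d\ge0}\Sym^d(U_X)\otimes R_X .
\end{equation}
If $\overline A=X$ then $\alpha_{E-A}=\alpha_{E-X}\,\alpha_{X-A}$, so
\begin{equation}\label{eq:factor}
P_{X,k}\subseteq\alpha_{E-X}\Sym^{|X|-k}(U_X).
\end{equation}
As $R$ is a domain and $\alpha_{E-X}\neq0$, these two formulas prove the
first assertion. Formula \eqref{eq:factor} also shows that each summand
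in \eqref{eq:pf} lies in $\alpha_{E-F}R$.

\smallskip
\emph{The summands span.} We show by induction on $|A|$ that their sum
contains $\alpha_{E-A}R$ for every $A\subseteq F$; the case $A=F$ is the
claim. Let $X=\overline A\subseteq F$. The $\alpha_i$ with $i\in A$ span
$U_X$, so $R=R_X+\sum_{i\in A}\alpha_iR$ by \eqref{eq:split}. Therefore
\[
\alpha_{E-A}R=\alpha_{E-A}R_X+\sum_{i\in A}\alpha_{E-(A-i)}R .
\]
The first term lies in $P_{X,|A|}R_X$, and the others, if there are any,
are covered by the induction hypothesis.

\smallskip
\emph{The sum is direct.} Suppose that $\sum f_{Y,m}=0$, where the
$f_{Y,m}\in P_{Y,m}R_Y$ are not all zero. Choose a nonzero term
$f_{X,k}$ with $k$ maximal and, for this $k$, with $X$ minimal under
inclusion. Define the \emph{order} of $f\in R$ to be the least $d$ for
which $f$ has a nonzero component in \eqref{eq:split}, and give $0$
infinite order. Orders add under multiplication. The form $\alpha_i$ has
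order $0$ if $i\notin X$, and order at least $1$ if $i\in X$. By
\eqref{eq:factor}, the order of $f_{X,k}$ is exactly $|X|-k$.

Let $f_{Y,m}$ be any other nonzero term, and let $\overline A=Y$ and
$|A|=m$. Then $|A\cap X|<k$. Indeed, otherwise $m\le k$ would force
$m=k$ and $A\subseteq X$, hence $Y\subseteq X$, and then $Y=X$ by
minimality. So $\alpha_{E-A}$ has order at least $|X-A|>|X|-k$. It
follows that every term other than $f_{X,k}$ has order greater than
$|X|-k$. Such terms cannot cancel $f_{X,k}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A polynomial ring in $s$ variables has Hilbert series $(1-t)^{-s}$, so
Proposition~\ref{prop:pf} gives the identity of rational functions
\[
\frac{t^{n-|F|}}{(1-t)^{\ell}}
=\sum_{X\subseteq F}\sum_k\frac{t^{n-k}\dim P_{X,k}}{(1-t)^{\ell-r(X)}} .
\]
Multiply by $t^{-n}(1-t)^\ell$ and put $t=1/y$ to obtain
\[
y^{|F|}=\sum_{X\subseteq F}(y-1)^{r(X)}\sum_k y^{k-r(X)}\dim P_{X,k}.
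\]
On the other hand, $y^{|F|}=\sum_{A\subseteq F}(y-1)^{|A|}$ by the
binomial theorem. Grouping the sets $A$ by their closures,
\[
y^{|F|}=\sum_{X\subseteq F}(y-1)^{r(X)}
\sum_{A:\,\overline A=X}(y-1)^{|A|-r(A)} .
\]
Both expansions hold for every flat $F$. By induction on $|F|$ their
terms with $X\subsetneq F$ agree, and hence so do their terms with
$X=F$. Thus, for every flat $X$,
\begin{equation}\label{eq:flat}
\sum_k y^{k-r(X)}\dim P_{X,k}
=\sum_{A:\,\overline A=X}(y-1)^{|A|-r(A)} .
\end{equation}

Since $1\in R_X$, the case $F=E$ of \eqref{eq:pf} shows that the sum of
all the $P_{X,k}$ is direct. Hence $P_{j,k}=\bigoplus_{r(X)=j}P_{X,k}$
and $P=\bigoplus_{j,k}P_{j,k}$. Multiplying \eqref{eq:flat} by
$(x-1)^{\ell-r(X)}$ and summing over all flats $X$ now gives
\[
\sum_{j,k}(x-1)^{\ell-j}y^{k-j}\dim P_{j,k}
=\sum_{A\subseteq E}(x-1)^{\ell-r(A)}(y-1)^{|A|-r(A)},
\]
and the right side is $T(\Delta;x,y)$.
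\end{proof}

\end{document}
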